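\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mbb}[1]{\mathbb{#1}}
\newcommand{\setm}{\setminus}
\newcommand{\empt}{\emptyset}
\newcommand{\subs}{\subseteq}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\PS}{\textup{PSPACE}}
\newcommand{\NP}{\textup{NP}}
\def\<{\left\langle}
\def\>{\right\rangle}

\title{Elusiveness of monotone properties is PSPACE-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A property of the subsets of a finite set is called {\em elusive} (or {\em evasive}) if no
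algorithm can test it on a hidden subset without inspecting, in the worst case, every
element of the ground set.

We determine how hard it is to recognize the elusive {\em monotone} properties. The
problem is PSPACE-complete already for the property ``{\em the hidden set is a clique of
a given graph}'', that is, for monotone 2-DNF formulas. This remains true when the clique
complex is promised to be contractible. It follows that recognizing the non-evasive
simplicial complexes from their facets is PSPACE-complete. For complexes of dimension
three the problem is NP-complete.

We also exhibit one monotone graph property for which it is PSPACE-complete to decide
whether it is elusive in a given finite graph, in the sense of Csern\'ak and Soukup.
\end{abstract}

\maketitle

\section{Introduction}

Let $\mc A$ be a family of subsets of a finite set $V$. Bob hides a set $X\subs V$, and
Alice has to find out whether $X\in\mc A$ by asking questions of the form ``is $v$ in
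$X$?''. The family is {\em elusive} if Bob can answer in such a way that she needs all
the $|V|$ questions.

The Aanderaa--Karp--Rosenberg conjecture predicts that non-trivial monotone graph
properties are elusive. It is still open, see \cite{SuWa} for a recent account. Kahn, Saks
and Sturtevant \cite{KaSaSt} observed that if $\mc A$ is closed under taking subsets and is
not elusive, then the simplicial complex $\mc A$ is collapsible, and so contractible. Since
then the {\em non-evasive} complexes have been one of the standard classes of
topological combinatorics.

How hard is it to decide whether a given family is elusive? If $\mc A$ is given by its
truth table of length $2^{|V|}$, then polynomial time suffices, see \cite{Aa}. Amarilli and
Amsterdamer \cite{AmAm} proved that finding an optimal strategy for a general Boolean
formula is coNP-hard. They also gave a polynomial test of elusiveness for those monotone
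2-DNF formulas whose terms form a forest. Loff and Milovanov \cite{LoMi} showed that
computing the optimal number of questions is \PS-complete for general Boolean circuits.
These hardness results do not concern monotone formulas.

Several related properties of simplicial complexes are known to be \NP-complete in a fixed
dimension: collapsibility (Tancer \cite{Ta}), shellability (Goaoc, Pat\'ak,
Pat\'akov\'a, Tancer and Wagner \cite{GPPTW}, see also \cite{SaWo}) and partitionability
(Woodroofe \cite{Wo}). To the best of our knowledge, the complexity of elusiveness for
monotone DNF formulas, or equivalently for complexes given by their facets, has remained
open.

In this paper we solve that problem. Our construction loosely resembles an idea of Csern\'ak and Soukup
\cite{CsSo}. They showed that on an infinite vertex set Alice can save a question for
some natural monotone properties, because she can keep in reserve more small {\em
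covering sets} than Bob is able to spoil. We build finite games in which the supply of
spare covering sets is limited. Alice will need one of them at the very end of the game,
and before that both players will be made to destroy some of them. The fight for the last
covering set simulates a quantified Boolean formula.

In section \ref{sc:basic} we describe the configuration in which Alice needs a spare
covering set. In section \ref{sc:hard} we first prove that non-evasiveness is
\NP-complete in dimension three (see Theorem \ref{tm:np}). Then we prove our main result:
elusiveness is \PS-complete for
\begin{enumerate}[(i)]
\item clique complexes of graphs,
\item monotone 2-DNF formulas,
\item simplicial complexes given by their facets
\end{enumerate}
(see Theorem \ref{tm:main}). Hence, unless $\NP=\PS$, neither elusiveness nor its failure
can always be certified in polynomial time. All the clique complexes in our reduction are
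contractible, so the topological test of \cite{KaSaSt} does not distinguish them.

In section \ref{sc:host} we transfer the result to the games of \cite{CsSo}, which are
played on the edges of a host graph (see Theorem \ref{tm:host}). Our examples are not
symmetric, and they do not decide the Aanderaa--Karp--Rosenberg conjecture.

\section{Basic notions and tools}\label{sc:basic}

\begin{definition}\label{df:game}
Let $V$ be a finite set and $\mc A\subs \mc P(V)$. The game $\mbb E_{\mc A}$ has the
following rules.
\begin{enumerate}[(1)]
\item In each turn Alice picks an element $v\in V$ which she has not picked before, and Bob
declares either $v\in X$ or $v\notin X$.
\item The game stops as soon as the answers decide whether $X\in\mc A$.
\item Bob wins iff every element of $V$ has been picked.
\end{enumerate}
The family $\mc A$ is {\em elusive} iff Bob has a winning strategy. A Boolean formula is
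{\em elusive} iff the family of its satisfying assignments is elusive. A simplicial complex
is {\em non-evasive} iff it is not elusive as a family of subsets of its vertex set.
\end{definition}

All graphs are finite and simple. Given a graph $G=\<V,E\>$, let $\Cl(G)$ be the family of
its cliques, including $\empt$. We say that {\em $G$ is elusive} iff $\Cl(G)$ is
elusive. So the graph with no vertices is elusive, and the graph with one vertex is not.

We write $N_G(v)$, or $N(v)$, for the set of neighbours of $v$, and
$N[v]=N(v)\cup\{v\}$. We identify a set of vertices with the subgraph it induces.

\begin{definition}
A vertex $v$ is {\em removable} in $G$ iff $N_G(v)$ is not elusive. A {\em dismantling} of
$G$ is a sequence of vertex deletions in which each vertex is removable at the time when
it is deleted.
\end{definition}

The next statement is the usual recursive description of non-evasiveness from
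\cite{KaSaSt}, written for clique complexes.

\begin{proposition}\label{pr:rec}
A graph $G$ with at least two vertices is not elusive iff it has a removable vertex $v$
such that $G-v$ is not elusive. So a graph is not elusive iff it can be dismantled to a
single vertex.
\end{proposition}

\begin{proof}
The statement is clear for complete graphs, so we can assume that Alice has to ask a first
question $v$. If Bob says no, then the players continue with the game of $G-v$. If he says
yes, then $X$ is a clique iff $X\subs N[v]$ and $X\cap N(v)$ is a clique.

In the second case, if $N(v)$ is not elusive, then Alice asks the vertices outside $N[v]$
and then follows her winning strategy in $N(v)$. If $N(v)$ is elusive, then Bob says no
outside $N[v]$, and follows his winning strategy in $N(v)$, choosing his last answer in
$N(v)$ so that $X\cap N(v)$ is a clique. Then the outcome is open until the last vertex
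of $G$ is asked.
\end{proof}

Following \cite{CsSo}, we call a vertex set {\em covering} iff every other vertex has a
neighbour in it. We call an edge {\em bare} iff it is not contained in a triangle.

\begin{lemma}\label{lm:basic}
Let $G$ be a graph.
\begin{enumerate}[(1)]
\item If $G$ has a one-element covering set, then $G$ is not elusive.
\item If $G$ is disconnected, or a bare edge lies on a cycle of $G$, then $G$ is elusive.
\item If $v$ has exactly one neighbour, then $G$ is elusive iff $G-v$ is elusive.
\item If $N(v)=N(v')$ for some vertices $v\ne v'$, and $N(v)$ is elusive, then $G$ is
elusive.
\end{enumerate}
\end{lemma}

Statements (1)--(3) are folklore, and (4) is a variant of Welker's result on joins
\cite{We}. We include the proofs.

\begin{proof}
(1) Alice never has to ask the covering vertex.

The other statements are proved by induction on the number of vertices. In each case we
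assume that $G$ has at least two vertices and is not elusive, and we fix a vertex $u$ such
that neither $N(u)$ nor $G-u$ is elusive.

(2) Both $N(u)$ and $G-u$ are non-empty and connected, so $G$ is connected. Assume that a
bare edge $f$ lies on a cycle. If $u\in f$, then the other endpoint of $f$ is isolated in
$N(u)$. So it is the only neighbour of $u$, which is impossible. Thus $u\notin f$. If the
cycle passes through $u$, replace its two edges at $u$ with a path in $N(u)$. This path
avoids $f$ because $f$ is bare. So the endpoints of $f$ are joined in $G-u$ by a walk
avoiding $f$, i.e.\ $f$ lies on a cycle of $G-u$. This contradicts the inductive hypothesis.

(3) The vertex $v$ is removable, so we only have to show that $G-v$ is not elusive. This is
clear if $u=v$. If $u$ is the neighbour of $v$, then $N(u)=\{v\}$ by (2), and so $G$ is a
single edge. Otherwise $v\notin N(u)$, and $G-u-v$ is not elusive by the inductive
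hypothesis. So $u$ witnesses that $G-v$ is not elusive.

(4) Write $M=N(v)$. Since $M$ is elusive, $u\notin\{v,v'\}$. If $u\notin M$, then $G-u$ is
elusive by the inductive hypothesis. If $u\in M$, then one of $M-u$ and $M\cap N(u)$ is
elusive. These are the common neighbourhoods of $v$ and $v'$ in $G-u$ and in $N(u)$,
respectively. So $G-u$ or $N(u)$ is elusive. In both cases we have a contradiction.
\end{proof}

Next we need a non-elusive graph with only one removable vertex. The graph below is a
triangulation of Hachimori's variant of the dunce hat \cite{Ha}. Complexes with very few
free faces are also the building blocks of the reductions in \cite{Ta}, \cite{GPPTW} and
\cite{SaWo}.

\begin{definition}\label{df:Q}
The graph $Q$ has the 21 vertices $c,p,d,q,o$ and $s_i,r_i$ for $i<8$. Write
\begin{displaymath}
\<w_0,\dots,w_7\>=\<c,p,d,q,d,p,d,q\>.
\end{displaymath}
The edges of $Q$ are
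\begin{displaymath}
w_iw_{i+1},\quad s_iw_i,\quad r_iw_i,\quad r_iw_{i+1},\quad s_ir_i,\quad r_is_{i+1},\quad
os_i,\quad or_i
\end{displaymath}
for $i<8$, where the indices are taken modulo $8$. The vertices different from $c$ and $p$
are called {\em inner}.
\end{definition}

\begin{lemma}\label{lm:Q}
The graph $Q$ has the following properties.
\begin{enumerate}[(Q1)]
\item It does not contain $K_4$.
\item $N(c)$ is the path $p,r_0,s_0,r_7,q$.
\item $Q-c$ can be dismantled to the vertex $p$.
\item $N(p)$ contains the cycle $d,r_4,s_5,r_5$.
\item For each inner vertex $u$, some cycle of $N(u)$ has a vertex outside $N[p]$.
\end{enumerate}
In particular, $Q$ is not elusive.
\end{lemma}

\begin{proof}
The neighbourhoods in $Q$ are the following.
\begin{itemize}
\item $N(o)$ is the cycle $s_0,r_0,\dots,s_7,r_7$.
\item $N(s_i)$ is the cycle $w_i,r_{i-1},o,r_i$.
\item $N(r_i)$ is the cycle $w_i,w_{i+1},s_{i+1},o,s_i$.
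\item If $u\in\{c,p,d,q\}$, then $N(u)$ is the union of the internally disjoint walks
$w_{i-1},r_{i-1},s_i,r_i,w_{i+1}$ over those $i$ for which $w_i=u$.
\end{itemize}
None of them contains a triangle, so (Q1) holds. The list also gives (Q2) and (Q4).

The vertices $o,q,s_3$ are not in $N[p]$. The cycles $N(s_i)$ and $N(r_i)$ pass through
$o$. The cycle $N(o)$ and the cycle $d,r_2,s_3,r_3$ of $N(q)$ pass through $s_3$. Finally,
$N(d)$ consists of three paths between $p$ and $q$. So (Q5) holds.

To prove (Q3), delete the vertices in the order
\begin{displaymath}
s_0,r_0,s_1,r_1,\dots,s_6,r_6,s_7,\ o,r_7,q,d.
\end{displaymath}
At the time of deletion, the neighbourhood of $s_0$ is the path $r_7,o,r_0$, and that of
$r_0$ is the path $p,s_1,o$. The neighbourhood of $s_i$ is the path $w_i,r_i,o$ for
$1\le i\le 7$, and that of $r_i$ is the path $w_i,w_{i+1},s_{i+1},o$ for $1\le i\le 6$. Each
of the last four vertices has one neighbour. Paths are not elusive by Lemma
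\ref{lm:basic}(3).
\end{proof}

\begin{definition}
A {\em lock} in a graph $G$ is an induced copy of $Q$ whose inner vertices have no
neighbours outside the copy. If $u$ plays the role of $p$ and $v$ plays the role of $c$,
then we speak about a lock {\em on $u$ with handle $v$}.
\end{definition}

\begin{lemma}\label{lm:lock}
Assume that $G$ contains a lock on $u$ with handle $v$.
\begin{enumerate}[(1)]
\item No vertex of the lock is removable in $G$, except possibly $v$.
\item Omitting the inner vertices of the lock from $N_G(v)$ does not change whether
$N_G(v)$ is elusive.
\item In $G-v$ the inner vertices of the lock can be deleted by a dismantling.
\end{enumerate}
\end{lemma}

\begin{proof}
By (Q1), no $K_4$ of $G$ contains an inner vertex of the lock. So the cycles given by (Q4)
and (Q5) consist of bare edges of the corresponding neighbourhoods in $G$, and (1) follows
from Lemma \ref{lm:basic}(2). By (Q2), the inner vertices in $N_G(v)$ form a path hanging
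from $u$, so (2) follows from Lemma \ref{lm:basic}(3). Statement (3) is (Q3).
\end{proof}

Now we can describe the position in which Alice needs a spare covering set.

\begin{definition}\label{df:D}
The {\em deadlock} $D$ is the union of two copies $Q'$ and $Q''$ of $Q$ which share only
two vertices $a$ and $b$, such that $Q'$ is a lock on $b$ with handle $a$, and $Q''$ is a
lock on $a$ with handle $b$. Let
\begin{displaymath}
L=N_{Q''}[a].
\end{displaymath}
A {\em key} of $D$ is a new vertex whose neighbours in $D$ are exactly the elements of $L$.
Let $D^t$ be the graph obtained from $D$ by adding $t$ pairwise non-adjacent keys.
\end{definition}

So each key covers $L$ on its own.

\begin{lemma}\label{lm:key}
\begin{enumerate}[(1)]
\item The keys are removable in $D^t$.
\item The vertex $a$ is removable in $D^t$ iff $t=1$.
\item $D^t$ is elusive iff $t=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
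(1) The set $\{a\}$ is covering in $L$.

(2) By Lemma \ref{lm:lock}(2), we should consider the graph $N_{Q''}(a)$ together with $t$
pairwise non-adjacent vertices, each of which is joined to all of $N_{Q''}(a)$. This graph
is elusive for $t=0$ by (Q1), (Q4) and Lemma \ref{lm:basic}(2). Hence it is elusive for
$t\ge2$ by Lemma \ref{lm:basic}(4). For $t=1$ it has a one-element covering set.

(3) By Lemma \ref{lm:lock}(1), $D$ has no removable vertex. If $t\ge1$, delete all the keys
but one, then $a$, and then the inner vertices of $Q'$. What is left is $Q''$ with the last
key in the place of $a$. This is a copy of $Q$, so it is not elusive.
\end{proof}

\section{Recognizing elusive and non-elusive graphs}\label{sc:hard}

We begin with a simpler reduction, in which only Alice discards keys.

\begin{theorem}\label{tm:np}
It is \NP-complete to decide whether a given $K_5$-free graph is not elusive. The same holds
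for recognizing the non-evasive simplicial complexes of dimension at most three.
\end{theorem}

\begin{proof}
A certificate consists of a dismantling together with, recursively, certificates for the
neighbourhoods of the deleted vertices. (For a complex we use links instead of
neighbourhoods.) The dimension drops at each level of the recursion, so the certificate has
polynomial size. Thus both problems are in \NP. If $G$ is $K_5$-free, then $\Cl(G)$ has
dimension at most three and can be listed in polynomial time. So it is enough to prove
hardness for graphs.

We reduce from the exact cover problem, which is \NP-complete by \cite{Ka}: given a
non-empty finite set $U$ and a family $\mc S$ of non-empty subsets of $U$, decide whether a
subfamily of $\mc S$ partitions $U$.

For each $e\in U$ take a copy $D_e$ of the deadlock, with the notation $a_e$, $L_e$, $Q'_e$
and $Q''_e$. These copies share the vertex $b$ and are otherwise disjoint. Add a vertex $z$
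adjacent to $b$. For each $A\in\mc S$ add a vertex $k_A$ with
\begin{displaymath}
N(k_A)=\{z\}\cup\bigcup_{e\in A}L_e.
\end{displaymath}
So $k_A$ is a key of $D_e$ for each $e\in A$. Denote the resulting graph by $G$. The keys are
pairwise non-adjacent, so $G$ is $K_5$-free by (Q1).

\begin{claim}
If some $\mc C\subs\mc S$ partitions $U$, then $G$ is not elusive.
\end{claim}

\begin{proof}
Every key $k_A$ is removable. Indeed, in $N(k_A)$ we can delete the vertices of
$L_e\setm\{a_e,b\}$ one by one for each $e\in A$, because $\{a_e\}$ is covering in their
neighbourhoods. What remains is a star with centre $b$.

Delete the keys $k_A$ with $A\notin\mc C$. Now each $D_e$ has exactly one key. So by Lemmas
\ref{lm:key}(2) and \ref{lm:lock}(3), we can delete $a_e$ and the inner vertices of $Q'_e$ for
each $e\in U$. Then $Q''_e-a_e$ and the key of $D_e$ form a lock on that key with handle
$b$. Apart from the inner vertices of these locks, $N(b)$ is a star with centre $z$. So by
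Lemma \ref{lm:lock} we can delete $b$, and then all the inner vertices. We are left with a
star, which is not elusive.
\end{proof}

\begin{claim}
If $G$ is not elusive, then a subfamily of $\mc S$ partitions $U$.
\end{claim}

\begin{proof}
Fix a dismantling of $G$ to a single vertex, and let $e\in U$.

First we check that $a_e$ is the first vertex of $D_e$ to be deleted. Assume that $D_e$ is
still intact. Then $Q'_e$ is a lock, so its vertices different from $a_e$ are not removable.
If $u$ is an inner vertex of $Q''_e$, then by (Q5) a cycle of $N(u)$ passes through a vertex
$w$ of $Q''_e$ outside $L_e$. All the neighbours of $w$ are in $Q''_e$, so no $K_4$ contains
$w$. Thus the edges of this cycle at $w$ are bare in $N(u)$, and $u$ is not removable.

By Lemma \ref{lm:key}(2), exactly one key of $D_e$ is present when $a_e$ is deleted. Denote it
by $k_{A(e)}$. After this deletion, $Q''_e-a_e$ and $k_{A(e)}$ form a lock with handle $b$. So
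$b$ is the first vertex of this lock to be deleted.

Hence $b$ is deleted after all the vertices $a_e$, and at that time all the keys $k_{A(e)}$ are
still present. Now assume that $e\in A(e')$ for some $e,e'\in U$. Then $k_{A(e')}$ is a key of
$D_e$ which is present when $a_e$ is deleted, and so $A(e')=A(e)$. Since $e\in A(e)$, the
family $\{A(e):e\in U\}$ partitions $U$.
\end{proof}

The two claims prove the theorem.
\end{proof}

Without a bound on the dimension we can let Bob destroy keys as well, and we obtain the
main result of the paper.

\begin{theorem}\label{tm:main}
It is \PS-complete to decide whether the input is elusive, if the input is
\begin{enumerate}[(i)]
\item a graph, or
\item a monotone 2-DNF formula, or
\item a simplicial complex given by the list of its facets.
\end{enumerate}
\end{theorem}

All three statements will follow from one reduction. By a {\em quantified formula} we mean a
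sentence
\begin{displaymath}
\Phi=\mathsf Q_nx_n\dots \mathsf Q_1x_1\ (C_1\land\dots\land C_m),
\end{displaymath}
where $n,m\ge1$, each $\mathsf Q_i$ is $\forall$ or $\exists$, and each $C_j$ is a disjunction
of literals. Deciding whether a quantified formula is true is \PS-complete \cite{StMe}.

\begin{theorem}\label{tm:red}
Given a quantified formula $\Phi$, one can construct in polynomial time a graph $G_\Phi$
such that
\begin{enumerate}[(1)]
\item $G_\Phi$ is elusive iff $\Phi$ is false,
\item $\Cl(G_\Phi)$ is contractible,
\item every vertex of $G_\Phi$ belongs to a nonedge, and no vertex belongs to all the
nonedges.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{tm:main} from Theorem \ref{tm:red}]
The game $\mbb E_{\mc A}$ lasts at most $|V|$ turns, and in all three cases we can check in
polynomial space whether it has stopped. So the problems are in \PS. Since \PS\ is closed
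under complementation, (i) is hard by Theorem \ref{tm:red}(1).

Write $G_\Phi=\<V,E\>$, and let $F={[V]}^2\setm E$. A set $X$ is not a clique iff its
characteristic vector satisfies the monotone formula
\begin{displaymath}
\bigvee_{\{u,v\}\in F}(y_u\land y_v).
\end{displaymath}
By Theorem \ref{tm:red}(3), every variable $y_v$ occurs in this formula. So the formula is
elusive iff $G_\Phi$ is elusive, which proves (ii).

Let $K$ be the complex whose facets are the sets $V\setm f$ for $f\in F$. Its vertex set is
$V$ by Theorem \ref{tm:red}(3). Moreover, $X\in K$ iff $V\setm X$ is not a clique. So the game
of $K$ is the game of $G_\Phi$ with the two answers interchanged, which proves (iii).
\end{proof}

For the proof of Theorem \ref{tm:red} we introduce two operations on graphs, one for each
quantifier. Fix $\Phi$, and let
\begin{displaymath}
\Lambda=\{x_1,\neg x_1,\dots,x_n,\neg x_n\}.
\end{displaymath}
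The literals will be vertices of our graphs, and we will call them {\em keys}. If $G$ is such
a graph and $S\subs\Lambda$, write
\begin{displaymath}
G(S)=G-(\Lambda\setm S).
\end{displaymath}

\begin{definition}\label{df:board}
A {\em board} is a graph $G$ whose vertex set is partitioned into the set $\Lambda$ of keys,
a set of {\em sealed} vertices and a non-empty set of {\em ordinary} vertices, such that
\begin{enumerate}[(b1)]
\item the keys are pairwise non-adjacent,
\item $G(S)$ is connected for each $S\subs\Lambda$,
\item the neighbourhood of each sealed vertex is elusive and contains no key.
\end{enumerate}
A key is {\em free} iff it is removable in $G$.
\end{definition}

By (b1) and (b3), the neighbourhood of a key, or of a sealed vertex, is the same in every
$G(S)$ which contains that vertex. The first operation allows Bob to choose which keys
survive.

\begin{definition}
Let $G$ be a board and $T_1,\dots,T_r\subs\Lambda$, where $r\ge1$. We obtain
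$\forall(G;T_1,\dots,T_r)$ from $G$ by adding $2r$ pairwise non-adjacent ordinary vertices
$v_j,v'_j$ for $1\le j\le r$, where both $v_j$ and $v'_j$ have the neighbourhood $G(T_j)$.
\end{definition}

\begin{lemma}\label{lm:all}
The graph $G'=\forall(G;T_1,\dots,T_r)$ is a board, and every free key of $G$ is free in $G'$.
Moreover, the following statements hold for each $S\subs\Lambda$.
\begin{enumerate}[(a)]
\item If $G(S\cap T_j)$ is elusive for some $j$, then $G'(S)$ is elusive.
\item If none of the graphs $G(S\cap T_j)$ is elusive, and the keys outside $T_1$ are free in
$G$, then $G'(S)$ is not elusive.
\end{enumerate}
\end{lemma}

\begin{proof}
Conditions (b1) and (b2) are clear. Let $u$ be a key or a sealed vertex. Since $N_G(u)$
contains no key, $N_{G'}(u)$ is obtained from $N_G(u)$ by adding some pairwise non-adjacent
vertices, each of which is joined to all of $N_G(u)$. If $u$ is sealed, then all the $2r$ new
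vertices are added, and so $N_{G'}(u)$ is elusive by Lemma \ref{lm:basic}(4). If $u$ is a free
key, then the added vertices can be removed one by one, and so $N_{G'}(u)$ is not elusive.

In $G'(S)$ both $v_j$ and $v'_j$ have the neighbourhood $G(S\cap T_j)$. So (a) follows from
Lemma \ref{lm:basic}(4). To prove (b), delete the $2r$ new vertices, and then the keys in
$S\setm T_1$. This is a dismantling of $G'(S)$ to $G(S\cap T_1)$.
\end{proof}

The second operation forces Alice to give up one of two keys before she can do anything
useful.

\begin{definition}
Let $G$ be a board and let $x$ be a variable of $\Phi$. We obtain $\exists(G;x)$ from $G$ by
carrying out the following steps for both $j=1$ and $j=2$.
\begin{enumerate}[(1)]
\item Add a vertex $c_j$ adjacent to every vertex of $G$.
\item Add a vertex $h_j$ adjacent to $c_j$, $x$ and $\neg x$.
\item For each ordinary vertex $u$ of $G$, and also for $u=h_j$, add a lock on $u$ with handle
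$c_j$, using new inner vertices.
\end{enumerate}
No other edges are added. The vertices $c_1,c_2,h_1,h_2$ are ordinary, and the inner vertices
of the new locks are sealed.
\end{definition}

\begin{lemma}\label{lm:ex}
The graph $G'=\exists(G;x)$ is a board, and every free key of $G$ different from $x$ and
$\neg x$ is free in $G'$. Moreover, the following statements hold for each $S\subs\Lambda$.
\begin{enumerate}[(a)]
\item If $G(S')$ is elusive for each $S'\subs S$ which contains exactly one of $x$ and
$\neg x$, then $G'(S)$ is elusive.
\item Assume that $\{x,\neg x\}\subs S$, that $k\in\{x,\neg x\}$ is free in $G$, and that
$G(S\setm\{k\})$ is not elusive. Then $G'(S)$ is not elusive.
\end{enumerate}
\end{lemma}

\begin{proof}
Conditions (b1) and (b2) are clear, and the new sealed vertices satisfy (b3) by Lemma
\ref{lm:lock}(1). Let $u$ be a sealed vertex of $G$, or a key different from $x$ and $\neg x$.
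Then $N_{G'}(u)$ is obtained from $N_G(u)$ by adding the non-adjacent vertices $c_1$ and $c_2$,
both joined to all of $N_G(u)$. As in Lemma \ref{lm:all}, it follows that $N_{G'}(u)$ is elusive
iff $N_G(u)$ is elusive. This proves the first sentence.

By Lemma \ref{lm:lock}(2), $c_j$ is removable in $G'(S)$ iff the graph $M$ induced by $G(S)$
and $h_j$ is not elusive. If $S$ contains neither $x$ nor $\neg x$, then $M$ is disconnected.
If $S$ contains both of them, then the edge $h_jx$ is bare in $M$ by (b1), and it lies on a
cycle by (b2). If $S$ contains exactly one of them, then $h_j$ has one neighbour in $M$. So
Lemma \ref{lm:basic} yields that
\begin{equation}\label{eq:c}
\text{$c_j$ is removable in $G'(S)$ iff $|S\cap\{x,\neg x\}|=1$ and $G(S)$ is not elusive.}
\end{equation}

(a) We use induction on $|S|$. If $k\in S$, then $S\setm\{k\}$ also satisfies the assumption,
so $G'(S)-k$ is elusive. By Proposition \ref{pr:rec} it is enough to show that the other
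vertices of $G'(S)$ are not removable. For the sealed vertices this is (b3). The ordinary
vertices of $G$, as well as $h_1$ and $h_2$, have a lock on them, so Lemma \ref{lm:lock}(1)
applies. Finally, $c_1$ and $c_2$ are not removable by \eqref{eq:c}.

(b) We dismantle $G'(S)$ in two stages.

\smallskip\noindent{\bf Stage 1.}
The neighbourhood of $k$ is $N_G(k)\cup\{c_1,c_2,h_1,h_2\}$. In this graph the only neighbour
of $h_j$ is $c_j$. After deleting $h_1$ and $h_2$, both $c_1$ and $c_2$ have the neighbourhood
$N_G(k)$, which is not elusive. So this graph can be dismantled to $N_G(k)$. Thus $k$ is
removable in $G'(S)$, and we delete it.

\smallskip\noindent{\bf Stage 2.}
Now $c_1$ is removable by \eqref{eq:c}. Delete it, and then delete the inner vertices of the
locks with handle $c_1$ by Lemma \ref{lm:lock}(3). After that $h_1$ has a single neighbour,
so we can delete it as well. These deletions have not changed the neighbourhood of $c_2$. So we
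can repeat them with $c_2$ and $h_2$.

\smallskip
We are left with $G(S\setm\{k\})$, which is not elusive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:red}]
Let $B$ be the graph $D^{2n}$, where we identify the set of its keys with $\Lambda$, and
declare the 40 vertices of $D$ ordinary. Then $B$ is a board. By Lemma \ref{lm:key}, all of its
keys are free, and
\begin{equation}\label{eq:B}
\text{$B(S)$ is elusive iff $S=\empt$.}
\end{equation}
We regard the clauses as subsets of $\Lambda$. Let
\begin{displaymath}
G_0=\forall(B;C_1,\dots,C_m),
\end{displaymath}
and for $1\le i\le n$ let
\begin{displaymath}
G_i=\begin{cases}
\forall\bigl(G_{i-1};\Lambda\setm\{x_i\},\Lambda\setm\{\neg x_i\}\bigr)
&\text{if $\mathsf Q_i=\forall$,}\\
\exists(G_{i-1};x_i)&\text{if $\mathsf Q_i=\exists$.}
\end{cases}
\end{displaymath}
Put $G_\Phi=G_n$.

Each $G_i$ has $40+2m+4i$ ordinary vertices. Locks are put only on ordinary vertices, so each
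step adds $O(n+m)$ sealed vertices. Thus $G_\Phi$ has $O(n(n+m))$ vertices, and it can be
constructed in polynomial time.

Write $\Lambda_i=\{x_j,\neg x_j:1\le j\le i\}$. By Lemmas \ref{lm:all} and \ref{lm:ex}, $G_i$
is a board in which the keys outside $\Lambda_i$ are free.

Define the families $\mc W_i\subs\mc P(\Lambda)$ as follows. Let $S\in\mc W_0$ iff $S$ meets
every clause. For $i\ge1$ consider the two sets $S\setm\{x_i\}$ and $S\setm\{\neg x_i\}$. If
$\mathsf Q_i=\forall$, let $S\in \mc W_i$ iff both of them are in $\mc W_{i-1}$. If
$\mathsf Q_i=\exists$, let $S\in\mc W_i$ iff at least one of them is in $\mc W_{i-1}$. Each
$\mc W_i$ is closed upwards. Omitting a literal corresponds to declaring it false, so
\begin{equation}\label{eq:W}
\text{$\Phi$ is true iff $\Lambda\in\mc W_n$.}
\end{equation}

\begin{claim}\label{cl:bob}
If $S\notin\mc W_i$, then $G_i(S)$ is elusive.
\end{claim}

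\begin{proof}
We use induction on $i$. If $i=0$, then $S\cap C_j=\empt$ for some $j$, and we can apply
\eqref{eq:B} and Lemma \ref{lm:all}(a).

If $\mathsf Q_i=\forall$, then one of $S\setm\{x_i\}$ and $S\setm\{\neg x_i\}$ is not in
$\mc W_{i-1}$, and Lemma \ref{lm:all}(a) applies again.

If $\mathsf Q_i=\exists$, then neither of these two sets is in $\mc W_{i-1}$. A set $S'\subs S$
which contains exactly one of $x_i$ and $\neg x_i$ is a subset of one of them, and so
$S'\notin\mc W_{i-1}$. Thus $G_{i-1}(S')$ is elusive for each such $S'$, and we can apply Lemma
\ref{lm:ex}(a).
\end{proof}

\begin{claim}\label{cl:alice}
If $\Lambda_i\subs S\in\mc W_i$, then $G_i(S)$ is not elusive.
\end{claim}

\begin{proof}
We use induction on $i$. For $i=0$ apply \eqref{eq:B} and Lemma \ref{lm:all}(b). If $i\ge1$,
then both $S\setm\{x_i\}$ and $S\setm\{\neg x_i\}$ contain $\Lambda_{i-1}$, and the keys $x_i$
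and $\neg x_i$ are free in $G_{i-1}$. So the claim follows from Lemma \ref{lm:all}(b) if
$\mathsf Q_i=\forall$, and from Lemma \ref{lm:ex}(b) if $\mathsf Q_i=\exists$.
\end{proof}

The two claims and \eqref{eq:W} prove (1).

To prove (2), call a graph contractible iff its clique complex is contractible. Deleting a
vertex with a contractible neighbourhood does not change the homotopy type of the clique
complex, because we remove a cone attached along a contractible subcomplex. In particular,
non-elusive graphs are contractible. By Lemma \ref{lm:key}(1), every $B(S)$, including
$B(\empt)$, has the homotopy type of $D^1$, and so it is contractible.

Lemmas \ref{lm:all}(b) and \ref{lm:ex}(b) remain true if ``not elusive'' is replaced with
``contractible'' both in the assumption and in the conclusion. Indeed, we can use the same
deletions. The assumption was used only for the final graph, for the neighbourhoods
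$G(S\cap T_j)$ of $v_j$ and $v'_j$, and for the neighbourhood of $c_j$, which is
$G(S\setm\{k\})$ with some trees hanging from it. So by induction on $i$, $G_i(S)$ is
contractible whenever $\Lambda_i\subs S$. Taking $i=n$ we obtain (2).

Finally, the vertices $v_j,v'_j$, and also $c_1,c_2$, were added in non-adjacent pairs, and
every other vertex has a non-neighbour in $D$. Moreover, $D$ contains two disjoint nonedges.
So (3) holds, and Theorem \ref{tm:red} is proved.
\end{proof}

\noindent{\bf Problems:}
(1) Can the non-evasive complexes of dimension two be recognized in polynomial time?

\noindent(2) Does Theorem \ref{tm:main}(ii) remain true for formulas in which every variable
occurs a bounded number of times?

\section{On elusive properties in finite host graphs}\label{sc:host}

Let $R$ be a graph property and let $H=\<W,E^*\>$ be a finite graph. In the terminology of
\cite{CsSo}, $R$ is {\em elusive in $H$} iff the family
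\begin{displaymath}
\{X\subs E^*:\<W,X\>\text{ has property }R\}
\end{displaymath}
is elusive. Csern\'ak and Soukup proved that ``{\em the graph contains a cycle}'' is elusive in
$H$ iff $H$ has no bridge, and this can be tested in polynomial time. We show that one cannot
expect such a characterization for every monotone property.

A {\em wheel} consists of a cycle, called its {\em rim}, and one more vertex, called its
{\em hub}, which is joined to every vertex of the rim.

\begin{theorem}\label{tm:host}
Let $R$ be the monotone graph property
\begin{displaymath}
\text{``the graph contains two distinct wheels with a common vertex''.}
\end{displaymath}
It is \PS-complete to decide whether $R$ is elusive in a given finite graph $H$.
\end{theorem}

\begin{proof}
The problem is in \PS\ for the same reason as the problems in Theorem \ref{tm:main}. We reduce
from Theorem \ref{tm:main}(i).

Let $G=\<V,E\>$ be a graph with $|V|\ge2$. For each $v\in V$ take a wheel $W_v$ whose rim has
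length $2|V|$, and choose pairwise non-adjacent vertices $p_{v,u}$, $u\in V$, on its rim. We
obtain $H$ from the disjoint union of these wheels by identifying $p_{v,u}$ with $p_{u,v}$ for
each nonedge $\{u,v\}$ of $G$. The wheels $W_v$ are edge-disjoint in $H$.

\begin{claim}
The only wheels in $H$ are the graphs $W_v$ for $v\in V$.
\end{claim}

\begin{proof}
If the edges of a triangle did not come from a single $W_v$, then at least two of its vertices
would belong to two of our wheels. However, no edge of $H$ joins two such vertices. So every
triangle is contained in some $W_v$.

A wheel is the union of a sequence of triangles in which consecutive members share an edge. So
every wheel of $H$ is contained in some $W_v$. In $W_v$ the neighbourhood of a rim vertex is a
path, and the neighbourhood of the hub contains only one cycle. Thus $W_v$ contains no other
wheel.
\end{proof}

So a subgraph of $H$ has property $R$ iff the set of those $v$ for which it contains $W_v$ is not
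a clique of $G$.

Assume first that $G$ is not elusive. Alice follows her winning strategy for $G$, replacing the
question about $v$ with the questions about the edges of $W_v$. Then she saves all the edges of
at least one wheel.

Assume now that $G$ is elusive. Bob says yes to every question, unless Alice asks the last
unasked edge of some $W_v$. In that case he gives the answer which his winning strategy for $G$
prescribes for the vertex $v$. As long as there are unasked edges, each unfinished wheel can
still be either present or absent, independently of the others. So the outcome is open, and Bob
wins.

Thus $R$ is elusive in $H$ iff $G$ is elusive.
\end{proof}

\begin{problem}
Is Theorem \ref{tm:host} true for the property ``every vertex has degree at least one''?
\end{problem}

\end{document}
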